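# A short proof of a stronger instability criterion for nonmonotone magnetic Vlasov–Maxwell equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Artzi proved that a periodic, purely magnetic equilibrium of the 1½-dimensional relativistic Vlasov–Maxwell system is unstable when two Morse indices $N_1,N_2$ differ and certain nondegeneracy conditions hold. We give a short, self-contained proof that there are always at least $N_1+N_2$ independent growing modes, with no nondegeneracy conditions. The symmetry between the two species splits the mode equations into two scalar, semibounded eigenvalue problems. Each is solved by the intermediate value theorem.

## 1. Setting and results

### 1.1. Setting

The setting is that of [1]. All function spaces are real. Let $x\in\mathbb T=\mathbb R/P\mathbb Z$ and $v\in\mathbb R^2$, and put $e=\sqrt{1+|v|^2}$ and $\hat v=v/e$. A prime denotes $\partial_x$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathbb T)$.

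A *purely magnetic equilibrium* has zero electric field and magnetic field $B^0=(\psi^0)'$, where $\psi^0\in C^2(\mathbb T)$. Its particle densities are $\mu^\pm(e,p^\pm)\ge0$, where $p^\pm=v_2\pm\psi^0(x)$. The profiles $\mu^\pm$ are $C^1$ and satisfy

$$
\mu^+(e,p)=\mu^-(e,-p),\qquad |\mu_e^\pm|+|\mu_p^\pm|\le w:=c(1+e)^{-\alpha},\quad \alpha>2. \tag{1}
$$

No sign is assumed for $\mu_e^\pm$. From now on the partial derivatives $\mu_e^\pm,\mu_p^\pm$ are evaluated at $(e,p^\pm)$.

Let $H=L^2(\mathbb T\times\mathbb R^2,\,w\,dx\,dv)$. Since $W:=\int w\,dv$ is finite, $H$ contains $L^2(\mathbb T)$. The bounded $C^1$ vector fields

$$
D^\pm=\hat v_1\partial_x\pm B^0(\hat v_2\partial_{v_1}-\hat v_1\partial_{v_2})
$$

have flows that preserve $dx\,dv$, $e$ and $p^\pm$. By Stone's theorem, the generators of these flows, again denoted $D^\pm$, are skew-adjoint on $H$. Let $\Pi^\pm$ be the orthogonal projection onto $\ker D^\pm$. For $h\in H^2(\mathbb T)$ define

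$$
\begin{aligned}
\mathcal A_1^0h&=-h''-\sum_\pm\int\mu_e^\pm\,(h-\Pi^\pm h)\,dv,\\
\mathcal A_2^0h&=-h''-\sum_\pm\int\hat v_2\big(\mu_p^\pm h+\mu_e^\pm\,\Pi^\pm(\hat v_2h)\big)\,dv,\\
l^0&=\frac1P\sum_\pm\iint\mu_e^\pm\,\hat v_1\,\Pi^\pm\hat v_1\,dv\,dx .
\end{aligned}\tag{2}
$$

Let $\operatorname{neg}$ count negative eigenvalues with multiplicity, a real number being regarded as a $1\times1$ matrix. Put

$$
N_1=\operatorname{neg}(\mathcal A_1^0)+\operatorname{neg}(-l^0),\qquad N_2=\operatorname{neg}(\mathcal A_2^0).
$$

A *growing mode* is a nonzero solution $\exp(\lambda t)(f^\pm,E_1,E_2,B)$ of the linearized system with $\lambda>0$. That is, in the sense of distributions,

$$
(\lambda+D^\pm)f^\pm=\mp\mu_e^\pm(\hat v_1E_1+\hat v_2E_2)\mp\mu_p^\pm(E_2-\hat v_1B), \tag{3}
$$

$$
\lambda E_1=-j_1,\qquad \lambda E_2+B'=-j_2,\qquad \lambda B=-E_2',\qquad E_1'=\rho, \tag{4}
$$

where $\rho=\int(f^+-f^-)\,dv$ and $j_i=\int\hat v_i(f^+-f^-)\,dv$. We require the regularity of the modes constructed in [1]: $f^\pm/w\in H$, $E_1,B\in H^1(\mathbb T)$ and $E_2\in H^2(\mathbb T)$. The equilibrium is *spectrally unstable* if it has a growing mode.

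### 1.2. Previous results

For monotone equilibria ($\mu_e<0$), Lin and Strauss found a sharp stability criterion [8, 9]. In [9, §9] they outlined a criterion for nonmonotone, purely magnetic equilibria. Ben-Artzi gave the complete proof.

**Theorem A** ([1, Theorems 1 and 2]). *Assume that $\ker\mathcal A_1^0$ consists of the constants and that $l^0\ne0$. Then the equilibrium is spectrally unstable if $N_2>N_1$. If also $\ker\mathcal A_2^0=\{0\}$, it is spectrally unstable whenever $N_2\ne N_1$.*

That proof uses a $3\times3$ operator matrix $\mathcal M^\lambda$ whose spectrum is unbounded in both directions. It truncates $\mathcal M^\lambda$ to finite dimensions, counts eigenvalues for small and large $\lambda$ uniformly in the truncation, and passes to the limit.

The extensions to nonsymmetric equilibria [2] and to unbounded domains [3] also use finite-dimensional approximation. The Hamiltonian approaches of Lin [7] and of Holmer and Zhang [5] assume $\mu_e<0$, so they do not give Theorem A.

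### 1.3. What is new

**Theorem B.** *Every purely magnetic equilibrium has at least $N_1+N_2$ linearly independent growing modes. Of these, $N_1$ have $E_2=B=0$, and $N_2$ have $E_1=\rho=0$. In particular, the equilibrium is spectrally unstable as soon as*

$$
\mathcal A_1^0\not\ge0,\qquad\text{or}\qquad \mathcal A_2^0\not\ge0,\qquad\text{or}\qquad l^0>0 .
$$

Since $N_1\ne N_2$ implies $N_1+N_2>0$, Theorem B contains both parts of Theorem A. It also removes all three nondegeneracy hypotheses, gives a lower bound on the number of modes, and covers the case $N_1=N_2>0$. Section 3 shows that this case occurs.

The proof in [1] uses the species symmetry only to cancel a coupling term in the limit $\lambda\to0$. Our starting point is that the symmetry decouples the equations for *every* $\lambda>0$. The symmetry itself is not new, but to my knowledge Theorem B and this proof of Theorem A are.

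Several ingredients are borrowed. Continuation in the growth rate is due to Lin [6]. Averaging along trajectories and parity in $v_1$ are used as in [8, 9]. Lin notes in [7, Remark 3.1] that Gauss's law can be left out when $\lambda\neq0$. No result of these papers is assumed. Besides Stone's theorem, we use only the spectral theorem, the compactness of $H^1(\mathbb T)\subset L^2(\mathbb T)$, and the min–max principle.

## 2. Proof of Theorem B

The cases $i=1,2$ below are independent. The first assertion of Theorem A needs only $i=2$.

### Step 0. Two reflections

Define isometric involutions of $H$ by

$$
Rg(x,v)=g(x,-v_1,v_2),\qquad Sg(x,v)=g(x,v_1,-v_2).
$$

The formula for $D^\pm$, the identity $Sp^+=-p^-$, and (1) give

$$
RD^+R=-D^+,\qquad SD^+S=D^-,\qquad S\mu_e^+=\mu_e^-,\qquad S\mu_p^+=-\mu_p^-. \tag{5}
$$

The first two identities hold for the vector fields, and pass to the generators by uniqueness of the flows. In particular $\Pi^-=S\Pi^+S$, so the two species contribute equally to each sum in (2).

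We drop the superscript $+$ from $D,\Pi,\mu_e,\mu_p$ and set

$$
[g,k]=2\iint\mu_e\,g\,k\,dv\,dx,\qquad V(x)=2\int\hat v_2\mu_p\,dv .
$$

Then $|[g,k]|\le2\|g\|_H\|k\|_H$ and $|V|\le2W$. Since $\mu_e$ is even in $v_1$, we have $[Rg,Rk]=[g,k]$.

Multiplication by $\mu_e$, $\mu_p$ or $\mu_e/w$ is bounded on $H$ and commutes with the flow, hence with $D$ and $\Pi$. Therefore $D$ is skew-symmetric and $\Pi$ is symmetric for the form $[\cdot,\cdot]$. It follows that $\mathcal A_1^0$ and $\mathcal A_2^0$ are bounded symmetric perturbations of $-\partial_x^2$, so $N_1$ and $N_2$ are finite. Moreover,

$$
\begin{aligned}
(\mathcal A_1^0h,h)&=\|h'\|^2-[h-\Pi h,h],\qquad\quad Pl^0=[\Pi\hat v_1,\hat v_1],\\
(\mathcal A_2^0h,h)&=\|h'\|^2-(Vh,h)-[\Pi(\hat v_2h),\hat v_2h].
\end{aligned}\tag{6}
$$

### Step 1. Two scalar operators

For $\lambda>0$ let $Q_\lambda=\lambda(\lambda+D)^{-1}$. This resolvent has norm at most $1$ and is norm-continuous in $\lambda$. As $\lambda\downarrow0$, the function $\lambda/(\lambda+\mathrm i\tau)$ of $\tau\in\mathbb R$ tends boundedly to the indicator of $\{0\}$. Hence $Q_\lambda\to\Pi$ strongly, by the spectral theorem.

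For $a\in L^2(\mathbb T)$, $h\in H^1(\mathbb T)$ and $b\in\mathbb R$, we have

$$
Q_\lambda\big(\hat v_1(h'+\lambda b)\big)=\lambda\,(h-Q_\lambda h+b\,Q_\lambda\hat v_1), \tag{7}
$$

$$
[Q_\lambda(\hat v_1a),\hat v_1h']=\lambda\,[Q_\lambda(\hat v_1a),h]. \tag{8}
$$

Indeed, $\hat v_1h'=Dh$ and $Q_\lambda Dh=\lambda(h-Q_\lambda h)$, which gives (7). For (8), note that $[Q_\lambda(\hat v_1a),(\lambda-D)h]=\lambda[\hat v_1a,h]$, which vanishes by oddness in $v_1$.

Define operators in $L^2(\mathbb T)$ by

$$
K_i^\lambda a=2\int\mu_e\hat v_i\,Q_\lambda(\hat v_ia)\,dv,\qquad
L_1^\lambda=-K_1^\lambda,\qquad L_2^\lambda=-\partial_x^2-V-K_2^\lambda .
$$

The domain of $L_1^\lambda$ is $L^2(\mathbb T)$, and that of $L_2^\lambda$ is $H^2(\mathbb T)$. Since $(K_i^\lambda a,\tilde a)=[Q_\lambda(\hat v_ia),\hat v_i\tilde a]$, each $K_i^\lambda$ has norm at most $2W$ and is norm-continuous in $\lambda$.

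**Lemma 1.** *Each $L_i^\lambda$ is self-adjoint, satisfies $L_i^\lambda\ge-4W$, and has no negative essential spectrum.*

*Proof.* The adjoint of $Q_\lambda$ for $[\cdot,\cdot]$ is $\lambda(\lambda-D)^{-1}=RQ_\lambda R$. So if $g$ and $k$ are both even or both odd in $v_1$, then

$$
[Q_\lambda g,k]=[Rg,Q_\lambda Rk]=[g,Q_\lambda k].
$$

Thus $K_i^\lambda$ is symmetric and $L_i^\lambda$ is self-adjoint. The lower bound follows from the bounds on $K_i^\lambda$ and $V$.

The operator $L_2^\lambda$ has compact resolvent, being a bounded perturbation of $-\partial_x^2$. For $L_1^\lambda$, write $a=h'+\lambda b$ with $h$ of mean zero. The map $a\mapsto(h,b)$ is compact from $L^2$ to $L^2\times\mathbb R$. By (7), $L_1^\lambda$ is therefore compact. ∎

### Step 2. Each operator produces growing modes on its own

**Lemma 2.** *Suppose $L_i^\lambda a=-\lambda^2a$ with $a\ne0$. Then the following is a growing mode:*

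$$
\begin{array}{llll}
i=1:&(E_1,E_2,B)=(-\lambda a,0,0),& f^+=\mu_eQ_\lambda(\hat v_1a),& f^-=-Sf^+;\\[3pt]
i=2:&(E_1,E_2,B)=(0,-\lambda a,a'),& f^+=\mu_eQ_\lambda(\hat v_2a)+\mu_pa,& f^-=Sf^+.
\end{array}
$$

*Proof.* In the two cases, $(\lambda+D)f^+$ equals

$$
\lambda\mu_e\hat v_1a\qquad\text{and}\qquad\lambda\mu_e\hat v_2a+\mu_p(\lambda a+\hat v_1a'),
$$

respectively. This is (3) for $f^+$. Applying $S$ and using (5) gives (3) for $f^-$. Clearly $f^\pm/w\in H$ and $\lambda B=-E_2'$. It remains to check the other three equations in (4).

If $i=2$, then $f^+-f^-$ is odd in $v_2$. So $\rho=j_1=0$, and

$$
j_2=Va+K_2^\lambda a=\lambda^2a-a''=-\lambda E_2-B'.
$$

If $i=1$, then $f^+-f^-$ is even in $v_2$. So $j_2=0$, and

$$
j_1=K_1^\lambda a=\lambda^2a=-\lambda E_1 .
$$

Identity (8) says that $(j_1,h')=\lambda(\rho,h)$ for all $h\in H^1(\mathbb T)$. Hence $E_1'=-j_1'/\lambda=\rho$. Since $\rho\in L^2$, this also gives $E_1\in H^1$. ∎

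### Step 3. Negative directions for small $\lambda$

**Lemma 3.** *For all small $\lambda>0$, the operator $L_i^\lambda+\lambda^2$ is negative definite on a subspace of dimension $N_i$.*

*Proof.* On a finite-dimensional space, quadratic forms that converge pointwise to a negative definite form are eventually negative definite. We use this twice.

For $i=2$, the strong convergence $Q_\lambda\to\Pi$ and (6) give

$$
((L_2^\lambda+\lambda^2)h,h)\to(\mathcal A_2^0h,h)\qquad(\lambda\downarrow0).
$$

Let $h$ range over the negative spectral subspace of $\mathcal A_2^0$.

For $i=1$, fix $h\in H^2(\mathbb T)$ and $b\in\mathbb R$. Put $a=h'+\lambda b$ and $u=h-Q_\lambda h+bQ_\lambda\hat v_1$. By (7) and (8),

$$
(K_1^\lambda a,a)=\lambda[u,\hat v_1h'+\lambda b\hat v_1]=\lambda^2[u,h+b\hat v_1].
$$

Therefore, as $\lambda\downarrow0$,

$$
\begin{aligned}
\lambda^{-2}((L_1^\lambda+\lambda^2)a,a)&=\|h'\|^2+\lambda^2Pb^2-[u,h+b\hat v_1]\\
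&\to\|h'\|^2-[h-\Pi h+b\Pi\hat v_1,\;h+b\hat v_1]\\
&=(\mathcal A_1^0h,h)-Pl^0b^2 .
\end{aligned}
$$

The terms linear in $b$ cancel because $[h,\hat v_1]=0$ and $\Pi$ is symmetric.

Let $h$ range over the negative spectral subspace of $\mathcal A_1^0$. Let $b$ range over $\mathbb R$ if $l^0>0$, and take $b=0$ otherwise. On this $N_1$-dimensional space of pairs the limit is negative definite, and hence so is the left side for small $\lambda$. In particular $(h,b)\mapsto a$ is injective there, and its image is the required subspace. ∎

### Step 4. The intermediate value theorem

Fix $i\in\{1,2\}$. For $1\le k\le N_i$ put

$$
\nu_k(\lambda)=\inf_{\dim F=k}\ \max_{a\in F,\ \|a\|=1}(L_i^\lambda a,a),
$$

where $F$ runs over subspaces of the domain. For a self-adjoint operator bounded below, the min–max principle [4, §4.5] says that this number is the $k$-th eigenvalue, counted with multiplicity, whenever it lies below the essential spectrum. By Lemma 1, this applies whenever $\nu_k(\lambda)<0$.

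The function $\nu_k(\lambda)+\lambda^2$ is continuous on $(0,\infty)$, because

$$
|\nu_k(\lambda)-\nu_k(\tilde\lambda)|\le\|K_i^\lambda-K_i^{\tilde\lambda}\| .
$$

It is negative for small $\lambda$ by Lemma 3, and positive for $\lambda^2>4W$ by Lemma 1. So it vanishes at some $\lambda_k>0$. Then $-\lambda_k^2$ is an eigenvalue of $L_i^{\lambda_k}$, and Lemma 2 gives a growing mode.

If $r$ of the numbers $\lambda_k$ coincide, the corresponding eigenvalue has multiplicity at least $r$, and it yields $r$ independent modes. Modes with distinct growth rates are independent. So there are $N_i$ independent modes of type $i$. The two families are jointly independent, since modes of type 1 are determined by $E_1$ and have $E_2=0$, and vice versa for type 2. This proves Theorem B. ∎

## 3. The case $N_1=N_2>0$ occurs

This example shows that Theorem B is strictly stronger than Theorem A. It is not used in the proof.

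Take $\psi^0=0$ and $\mu^\pm=\mu$, where $\mu\ge0$ is nonzero, smooth, even in $p$ and rapidly decaying in $e$. This is an equilibrium for every period $P$, and $\Pi$ is the average in $x$. Write $f^0(v)=\mu(e,v_2)$ and

$$
\sigma_1(\mu)=2\int\mu_e\,dv,\qquad\sigma_2(\mu)=2\int\hat v_2\mu_p\,dv .
$$

On functions of mean zero, $\mathcal A_i^0=-\partial_x^2-\sigma_i$. Also $\mathcal A_1^01=0$, and integration by parts gives

$$
\mathcal A_2^01=2\int f^0\,\partial_{v_2}\hat v_2\,dv>0,\qquad l^0=-2\int f^0\,\partial_{v_1}\hat v_1\,dv<0 .
$$

So if $\sigma_1=\sigma_2>0$ and $P>2\pi/\sqrt{\sigma_1}$, then $N_1=N_2\ge2$. Theorem A does not apply, while Theorem B gives at least four growing modes.

To construct such a profile, start from $\mu_0=\exp(-e)\,p^2/(1+p^2)$. It satisfies $\sigma_1(\mu_0)<0<\sigma_2(\mu_0)$.

Let $\mu_\varepsilon\ge0$ be smooth, nonzero, even in $p$, and compactly supported in $\{\sqrt{1+p^2}<e<\sqrt{1+\varepsilon^2}\}$. Then $G(v)=\mu_\varepsilon(e,v_2)$ is supported in $\{v_1\ne0,\ |v|<\varepsilon\}$. We have $\partial_e\mu_\varepsilon=\partial_{v_1}G/\hat v_1$ and $\partial_p\mu_\varepsilon=\partial_{v_2}G-(v_2/v_1)\partial_{v_1}G$, so integration by parts gives

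$$
\sigma_1(\mu_\varepsilon)=2\int G\,\frac{1+v_2^2}{e\,v_1^2}\,dv,\qquad
\sigma_2(\mu_\varepsilon)=-2\int G\,\frac{|v|^2}{e\,v_1^2}\,dv .
$$

Normalize so that $\sigma_1(\mu_\varepsilon)=1$. Then $-\varepsilon^2\le\sigma_2(\mu_\varepsilon)<0$. Set

$$
\mu=\mu_0+s\mu_\varepsilon,\qquad s=\frac{\sigma_2(\mu_0)-\sigma_1(\mu_0)}{1-\sigma_2(\mu_\varepsilon)}>0 .
$$

This profile satisfies (1), and $\sigma_1(\mu)=\sigma_2(\mu)$. The common value tends to $\sigma_2(\mu_0)>0$ as $\varepsilon\to0$, so any small $\varepsilon$ works.

## 4. Comparison with the earlier proof

By (5), the entries $\mathcal B^\lambda$ and $\mathcal D^\lambda$ of the matrix $\mathcal M^\lambda$ in [1] vanish for every $\lambda$. That matrix is thus the direct sum of a block bounded above and a block bounded below. Counting eigenvalue crossings for the whole matrix gives the two blocks opposite signs, and so detects only $N_2-N_1$.

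Treating the blocks separately gives $N_1+N_2$. It also removes the truncation, the estimates uniform in it, and the passage to the limit [1, §§3–4]. Using Ampère's law for $E_1$ in place of Poisson's equation reduces the large-$\lambda$ estimate [1, Lemma 7.1(6)] to the bound $\|Q_\lambda\|\le1$.

The argument depends on the species symmetry in (1), which is a hypothesis of Theorem A. It makes no claim about the nonsymmetric equilibria of [2].
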